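\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Exact thresholds for dispersion and blowup in a nonlocal and nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns Yang's nonlocal, nonlinear Schr\"odinger equation in $1+1$ dimensions with nonlinearity parameter $\kappa\ge2$. Charalampidis, Cooper, Khare, Dawson and Saxena found that its soliton is unstable for $\kappa>2$ and that, at $\kappa=2$, blowup requires a critical mass $M^*$. We show that the threshold is set by the separately conserved masses $M_+$ and $M_-$ of the even and odd parts of the field. At $\kappa=2$, every square integrable solution with $M_+<M^*$ and $M_++M_-<2M^*$ is global and scatters. For every other pair of masses, including those on the boundary, some solution blows up in finite time. For $\kappa>2$ we prove a dichotomy between scattering and blowup below an explicit energy. This energy is optimal for every pair of masses, and exceeds the ground state threshold by a factor of up to $2^{2\kappa/(\kappa-2)}$. Both results extend to the generalized Manakov system with any number of components, where the largest eigenvalue of the mass matrix replaces the total mass.
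\end{abstract}

\section{Introduction}

Coupled nonlinear Schr\"odinger equations (NLSEs) of Manakov type~\cite{Manakov} describe polarized light in fibers and multicomponent condensates. Following the work of Ablowitz and Musslimani~\cite{AM}, Yang~\cite{Yang} observed that the constraint $\psi_2(x,t)=\psi_1(-x,t)$ turns the Manakov system into a single nonlocal equation (NNLSE). Charalampidis \emph{et al.}~\cite{CCKDS} allowed an arbitrary nonlinearity parameter $\kappa$. From scaling arguments, collective coordinates and numerics they concluded that the soliton is stable for $\kappa<2$ and unstable for $\kappa>2$, and that blowup at $\kappa=2$ requires the total mass to reach the soliton mass $M^*$.

For the scalar NLSE such thresholds are known rigorously. At $\kappa=2$, solutions below the soliton mass are global in $H^1$~\cite{W83}, and Dodson~\cite{Dodson15} proved that they are global and scatter in $L^2$. For $\kappa>2$ there is a dichotomy between scattering and blowup below the energy of the soliton of the same mass~\cite{FXC,AN}. Analogous results for cubic systems in two and three dimensions~\cite{CGHY,MT} are also stated below the ground state, in terms of the total mass. Two earlier results go beyond that level and are the closest to ours. Inui~\cite{Inui} raised the threshold for odd scalar solutions when $\kappa>2$ (see also~\cite{GI}). Hong, Kwon and Yoon~\cite{HKY} used a Lieb--Thirring inequality to separate global existence from blowup for orthogonal systems in three dimensions.

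Here we find the thresholds of the NNLSE for all $\kappa\ge2$ and for every division of the mass between the even and odd parts of the field. Let $M=\int|\psi|^2\dd x$ be the mass and $M_{21}=\int\bar\psi(-x)\psi(x)\dd x$ the pseudo-mass of~\cite{CCKDS}. At $\kappa=2$, all $L^2$ solutions with given values of these quantities are global if and only if
\begin{equation}\label{criterion}
 M+\max\{M_{21},0\}<2M^*,
\end{equation}
and in that case they all scatter. The critical mass therefore ranges from $M^*$ to $2M^*$, and equals $M^*$ only for even fields. For $\kappa>2$ we find the largest energy up to which the dichotomy holds. It reduces to the threshold of~\cite{FXC,AN} for even fields and to that of~\cite{Inui} for odd fields.

The variational input is the sharp one-dimensional Lieb--Thirring inequality, established in the recent preprints~\cite{RS,OAI}. It readily bounds the kinetic energy of $H^1$ solutions. Scattering, and global existence in $L^2$, take up most of the paper. For these we follow the strategy of Dodson~\cite{Dodson15,Dodson16}, with localized interaction Morawetz functionals as in~\cite{Dodson15,DM}. His long-time Strichartz estimate is replaced by a short recursion based on a bilinear identity of the Planchon--Vega type~\cite{PV}. Wang~\cite{Wang} has made a related use of such identities for defocusing cubic systems in the plane.

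The paper is arranged as follows. Section~\ref{s:model} rewrites the NNLSE as a Manakov system, and Sec.~\ref{s:cons} introduces the soliton and the effective mass. In Sec.~\ref{s:sharp} we bound the nonlinear energy, and in Sec.~\ref{s:Mor} we localize this bound to obtain a Morawetz inequality. The two main results are stated and proved in Sec.~\ref{s:super} for $\kappa>2$ and in Sec.~\ref{s:crit} for $\kappa=2$. Section~\ref{s:concl} contains our conclusions, and two technical estimates are derived in the appendices.

\section{The nonlocal equation as a Manakov system}\label{s:model}

The NNLSE reads
\begin{equation}\label{NNLSE}
 \bigl\{\rmi\partial_t+\partial_x^2+2g\,[\,|\psi(x,t)|^2+|\psi(-x,t)|^2\,]^\kappa\bigr\}\psi(x,t)=0,
\end{equation}
and we take $g>0$ and $\kappa\ge2$ throughout. Put $\psi_\pm(x)=[\psi(x)\pm\psi(-x)]/2$ and $U=(2^{\kappa+1}g)^{1/(2\kappa)}(\psi_+,\psi_-)$. With a prime denoting $\partial_x$, Eq.~\eqref{NNLSE} is equivalent to
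\begin{equation}\label{sys}
 \rmi\partial_tU+U''+F(U)=0,\qquad F(U)=|U|^{2\kappa}U,
\end{equation}
together with the constraint
\begin{equation}\label{constraint}
 \cR U=U,\qquad(\cR U)(x)=\bigl(U_1(-x),-U_2(-x)\bigr).
\end{equation}
We treat two classes of fields together. \emph{Class Y} consists of the $\C^2$-valued fields that obey Eq.~\eqref{constraint}. \emph{Class M} consists of all $\C^d$-valued fields, for a fixed $d\ge1$.

We use the standard local theory~\cite{Caz,TVZ}, which is the same for scalar and vector fields. Equation~\eqref{sys} is locally well posed in $H^1$, and a solution continues while its $H^1$ norm is bounded. At $\kappa=2$ it is also locally well posed in $L^2$, with solutions in $C_tL^2_x\cap L^6_{t,x}$ on compact time intervals, and the two lifespans agree for $H^1$ data. A solution \emph{scatters} if $\rme^{-\rmi t\partial_x^2}U(t)$ converges as $t\to\pm\infty$. It \emph{blows up} if its maximal lifespan has a finite endpoint. At $\kappa=2$, a maximal solution with finite $L^6_{t,x}$ norm is global and scatters.

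\section{Exact solution and conservation laws}\label{s:cons}

The flow conserves the mass matrix and the energy,
\begin{equation}
 G_{ab}=\int\bar U_aU_b\dd x,\qquad E=K-\frac{V}{\kappa+1},\qquad
 K=\int|U'|^2\dd x,\quad V=\int|U|^{2\kappa+2}\dd x.
\end{equation}
The total mass is $m=\operatorname{tr}G$, and we assume $m>0$. In class Y we have $G=\operatorname{diag}(m_+,m_-)$, where $m_\pm=(2^{\kappa+1}g)^{1/\kappa}M_\pm$ and
\begin{equation}\label{Mpm}
 M_\pm=\int|\psi_\pm|^2\dd x=\tfrac12(M\pm M_{21}).
\end{equation}
In particular $M_{21}$ is real. In class M, a constant unitary rotation makes $G$ diagonal. We define the \emph{effective mass} by
\begin{equation}\label{mu}
 \mu=\begin{cases}
 \max\bigl\{m_+,\;2^{-2\kappa/(\kappa+2)}(m_++m_-)\bigr\}&\text{in class Y},\\[2pt]
 \text{the largest eigenvalue of }G&\text{in class M}.
 \end{cases}
\end{equation}

Let $c_\kappa=\kappa/(2\kappa+2)$. The densities $\rho=|U|^2$ and $j=\im\bar U\cdot U'$ satisfy
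\begin{equation}\label{local}
 \partial_t\rho=-2j',\qquad
 \partial_tj=-\bigl(2|U'|^2-2c_\kappa\rho^{\kappa+1}-\tfrac12\rho''\bigr)'.
\end{equation}
For $H^1$ solutions with $xU\in L^2$ they give the virial identity~\cite{Glassey}
\begin{equation}\label{virial}
 \frac{\mathrm d^2}{\mathrm dt^2}\int x^2\rho\dd x=8(K-c_\kappa V).
\end{equation}

Up to scaling, the soliton of~\cite{CCKDS} is $U=(\rme^{\rmi t}Q,0)$, where
\begin{equation}
 Q(x)=(\kappa+1)^{1/(2\kappa)}\sech^{1/\kappa}(\kappa x),\qquad Q''-Q+Q^{2\kappa+1}=0.
\end{equation}
This equation and its first integral show that the values $m_Q,K_Q,V_Q$ for the soliton obey
\begin{equation}\label{Poh}
 K_Q=V_Q-m_Q=c_\kappa V_Q.
\end{equation}
At $\kappa=2$ we have $m_Q=\sqrt3\,\pi/2$. This corresponds to $M^*=\frac\pi4\sqrt{3/(2g)}$, the value found in~\cite{CCKDS} for $g=1$.

\section{Sharp bound on the nonlinear energy}\label{s:sharp}

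Let $\nu=\frac12+\frac1\kappa\in(\frac12,1]$. The sharp Lieb--Thirring inequality states that, for $0\le W\in L^{\nu+1/2}(\R)$, the negative eigenvalues $-e_i$ of $-\partial_x^2-W$ satisfy
\begin{equation}\label{LT}
 \sum_ie_i^\nu\le\frac1{V_Q}\int W^{\nu+1/2}\dd x.
\end{equation}
The constant is the optimal one for a single eigenvalue, which is attained at $W=Q^{2\kappa}$ with eigenvalue $-1$. Equation~\eqref{LT} is Theorem 1 of Read and Schulz~\cite{RS} for $\nu=1$, and is proved in~\cite{OAI} for $\frac12<\nu<\frac32$. Our results at $\kappa=2$ need only~\cite{RS}.

We claim that \emph{every $f\in H^1$ in either class satisfies}
\begin{equation}\label{GN}
 c_\kappa V\le\Theta K,\qquad
 \Theta=\Bigl(\frac\mu{m_Q}\Bigr)^{1+2/\kappa}\Bigl(\frac V{V_Q}\Bigr)^{1-2/\kappa}.
\end{equation}
The argument is a variant of the usual duality~\cite{FGL}. The claim is invariant under $f\mapsto\alpha f(\lambda x)$, so we may take $\mu=m_Q$ and $V=V_Q$. By Eq.~\eqref{Poh} we must then show that $V-K\le\mu$. Choose $W=|f|^{2\kappa}$, so that $\sum e_i^\nu\le1$ and $V-K=-\langle f,(-\partial_x^2-W)f\rangle$.

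In class M, we may take the components to be orthogonal, with masses at most $\mu$. The variational principle and $\nu\le1$ give $V-K\le\mu\sum e_i\le\mu$.

In class Y, $W$ is even. Let $-e_0$ and $-e_1$ be the bottom of the spectrum on even and on odd functions, so that $e_0\ge e_1\ge0$. Then
\begin{align}
 V-K&\le m_+e_0+m_-e_1=m_+(e_0-e_1)+(m_++m_-)e_1\notag\\
 &\le\mu\,[\,e_0-e_1+2^{1/\nu}e_1]\le\mu\,(e_0^\nu+e_1^\nu)^{1/\nu}\le\mu.
\end{align}
In the second line we applied the reverse Minkowski inequality to $(e_0-e_1,0)+(e_1,e_1)$. This proves Eq.~\eqref{GN}.

\emph{For every diagonal $G$ there are real $f\in C_c^\infty$ in the given class, with mass matrix $G$, for which $c_\kappa V/(\Theta K)$ is arbitrarily close to $1$.} To see this, let $\tilde Q\in C_c^\infty$ be real and even, of unit mass, and close to $Q/\sqrt{m_Q}$ in $H^1$. If $\mu=G_{11}$, take $\sqrt\mu\,\tilde Q$ as the first component. Take the others to be $\lambda^{1/2}f_a(\lambda x)$, where the $f_a\in C_c^\infty(\R\setminus\{0\})$ are orthogonal, have the required masses, and are odd in class Y. Their contributions to $K$ and $V$ vanish as $\lambda\to0$. The remaining case is class Y with $\mu=2^{-1/\nu}m$. There we take $f=f_0+\cR f_0$, with $f_0=(\sqrt{m_+/2},\sqrt{m_-/2})\,\tilde Q(x-y)$ and $y$ large. Each of the two bumps nearly saturates the scalar inequality with mass $m/2$, and adding the two gives near equality in Eq.~\eqref{GN}.

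\section{Interaction Morawetz inequality}\label{s:Mor}

Let $w\in H^1$ belong to either class, with $\Theta(w)\le1-\delta$, and let $\rho,j$ be its densities. Constants in this section may depend on $\kappa$, $\delta$, a bound for the mass and, only if $\kappa>2$, a bound for $\|w\|_\infty$. They do not depend on the length $R$ introduced next.

Choose a smooth even $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-1-\tau,1+\tau]$, where $0<\tau\le1$. Put $\chi_s(x)=\chi(x/R-s)$ and $I_s=[R(s-1),R(s+1)]$. The mass in a window, and the kinetic energy in its rest frame, are
\begin{equation}
 m_s=\int\chi_s^2\rho\dd x,\qquad D_s=\int\chi_s^2\,|w'-\rmi p_sw|^2\dd x,\qquad p_s=\frac1{m_s}\int\chi_s^2j\dd x,
\end{equation}
with $p_s=0$ if $m_s=0$. We also set
\begin{equation}
 \cD=\int m_sD_s\dd s,\qquad\cM=\int m_s^4\dd s,\qquad
 \cV=c_\kappa\iint m_s\,\chi_s^2\rho^{\kappa+1}\dd x\dd s.
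\end{equation}

\subsection{Localization of the sharp bound}

We show that, \emph{for $\tau$ sufficiently small,}
\begin{equation}\label{window}
 \cV\le(1-\delta/2)\,\cD+CR^{-\kappa}\cM.
\end{equation}
Since $\bigl||w|'\bigr|\le|w'-\rmi p_sw|$, we have
\begin{equation}\label{sup}
 \sup_{I_s}\rho\le\frac{m_s}{2R}+2(m_sD_s)^{1/2}.
\end{equation}
According to which term dominates, this yields
\begin{equation}\label{crude}
 \int_{I_s}\rho^{\alpha+1}\dd x\lesssim R^{-\alpha}m_s^{\alpha+1}+\|\rho\|_\infty^{\alpha-2}\,m_s^2D_s,\qquad\alpha\ge2.
\end{equation}
Let $X_s$ be the set of points of $\operatorname{supp}\chi_s$ that lie within $\tau R$ of an endpoint of $I_s$ or of $-I_s$. We first prove
\begin{equation}\label{inner}
 c_\kappa\int_{I_s\setminus X_s}\rho^{\kappa+1}\dd x\le(1-3\delta/4)D_s+C_\tau R^{-\kappa}m_s^{\kappa+1}.
\end{equation}
If $D_s\le100\,m_s/(\delta\tau R)^2$, this follows from Eq.~\eqref{sup}. Suppose the opposite. For an interval $J$ let $\zeta_J=\min\{1,\operatorname{dist}(x,J^c)/(\tau R)\}$. We divide $I_s$ into at most two intervals $J$, each satisfying
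\begin{equation}\label{piece}
 c_\kappa V(\zeta_Jw)\le(1-\delta)\,K(\rme^{-\rmi p_sx}\zeta_Jw).
\end{equation}

In class M we take $J=I_s$. Multiplication by a scalar function of modulus at most $1$ does not increase $\Theta$, so Eq.~\eqref{GN} applies.

In class Y, a general cutoff or boost destroys the constraint. We therefore divide $I_s$ into an interval symmetric about $0$ and an interval on one side of $0$, either of which may be empty. On the symmetric interval, $\zeta_Jw$ is in class Y and Eq.~\eqref{GN} applies to it. Its momentum is zero, so the boost can only increase $K$. On the one-sided interval, put $f=\rme^{-\rmi p_sx}\zeta_Jw$. Then $f+\cR f$ is in class Y, and its components are bounded pointwise by those of $w$, so $\Theta(f+\cR f)\le1-\delta$. Its values of $K$ and $V$ are twice those of $f$. This proves Eq.~\eqref{piece} in all cases.

The sum over $J$ of the right sides of Eq.~\eqref{piece} is at most
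\[
 (1-\delta)\bigl[D_s^{1/2}+m_s^{1/2}/(\tau R)\bigr]^2\le(1-\delta)(1+\delta/10)^2D_s\le(1-3\delta/4)D_s,
\]
and Eq.~\eqref{inner} follows.

It remains to treat $X_s$. For fixed $x$, the set of $s$ with $x\in X_s$ has measure at most $8\tau$, and for such $s$ we have $m_s\le\tilde m(x):=\int_{|y-x|\le4R}\rho\dd y$. Also $\tilde m\le\sum_{|i|\le4}m_{s+i}$ on $I_s$. By Eq.~\eqref{crude} and H\"older's inequality,
\[
 \int m_s\int_{X_s}\rho^{\kappa+1}\dd x\dd s\le8\tau\int\tilde m\rho^{\kappa+1}\dd x
 =4\tau\int\!\!\int_{I_s}\tilde m\rho^{\kappa+1}\dd x\dd s\le C\tau\,(\cD+R^{-\kappa}\cM),
\]
with $C$ independent of $\tau$. Fixing $\tau$ small gives Eq.~\eqref{window}.

\subsection{The Morawetz functional}

Let $a$ be the bounded odd function with $a'=\chi^2*\chi^2$, so that $a'((x-y)/R)=\int\chi_s^2(x)\chi_s^2(y)\dd s$. Define
\begin{equation}
 \cI_R=\iint R\,a\Bigl(\frac{x-y}R\Bigr)\rho(y)j(x)\dd x\dd y.
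\end{equation}
If $w$ solves Eq.~\eqref{sys}, then Eq.~\eqref{local} and integration by parts give
\begin{equation}
 \frac{\mathrm d\cI_R}{\mathrm dt}=2(\cD-\cV)+\frac1{2R^2}\int(\partial_sm_s)^2\dd s.
\end{equation}
Here we used $m_sD_s=m_s\int\chi_s^2|w'|^2-(\int\chi_s^2j)^2$ and $\int\chi_s^2\rho'=R^{-1}\partial_sm_s$. The Gagliardo--Nirenberg inequality in the variable $s$ gives $\cM\lesssim(\int m_s\dd s)^2\int(\partial_sm_s)^2\dd s$, and $\int m_s\dd s\le4m$. Together with Eq.~\eqref{window}, we arrive at
\begin{equation}\label{Mor}
 \frac{\mathrm d\cI_R}{\mathrm dt}\ge\delta\,\cD+(cR^{-2}-CR^{-\kappa})\,\cM,\qquad c>0.
\end{equation}

\section{Scattering and blowup for $\kappa>2$}\label{s:super}

The rescaled soliton of mass $\mu$ has
\begin{equation}
 V_\mu=V_Q\,(m_Q/\mu)^{(\kappa+2)/(\kappa-2)},\qquad E_\mu=c_\kappa(1-2/\kappa)V_\mu.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\kappa>2$, and let $U$ be an $H^1$ solution in class Y or M with effective mass $\mu$ and energy $E<E_\mu$.
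\begin{itemize}
\item[(i)] If $V(U(0))<V_\mu$, then $U$ is global and scatters in $H^1$.
\item[(ii)] Otherwise $V(U(t))>V_\mu$ throughout the lifespan and $U$ does not scatter. If also $xU(0)\in L^2$, then $U$ blows up in both time directions.
\end{itemize}
For each fixed mass matrix, the statement becomes false if $E_\mu$ is replaced by a larger number.}
\medskip

Put $y=V/V_\mu$, so that $\Theta=y^{1-2/\kappa}$. Equation~\eqref{GN} gives
\begin{equation}
 E\ge c_\kappa V_\mu\,(y^{2/\kappa}-2y/\kappa).
\end{equation}
The right side has its maximum $E_\mu$ at $y=1$. Hence $y(t)$ never enters some neighborhood of $1$. If $y>1$, then $K-c_\kappa V=E-yE_\mu<E-E_\mu<0$. Part (ii) follows from Eq.~\eqref{virial} and the fact that scattering forces $V\to0$.

If $y<1$, then $K=E+V/(\kappa+1)$ is bounded. Thus $U$ is global and bounded in $H^1$, and $\Theta\le1-\delta$ for all times. Since $\kappa>2$, we can fix $R$ so large that both terms in Eq.~\eqref{Mor} have positive coefficients. As $\cI_R$ is bounded, $\cD+\cM$ is integrable in time. Integrating Eq.~\eqref{crude} with $\alpha=3$ over $s$ and $t$, we obtain
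\begin{equation}\label{L8}
 \iint_{\R^2}|U|^8\dd x\dd t<\infty.
\end{equation}
Scattering now follows as in the defocusing case~\cite{CHVZ}. On any time interval, Strichartz estimates and interpolation show that $X=\|U\|_{L^6_tW^{1,6}_x}$ obeys
\[
 X\lesssim1+\|U\|_{L^{3\kappa}_{t,x}}^{2\kappa}X,\qquad
 \|U\|_{L^{3\kappa}_{t,x}}\lesssim\|U\|_{L^8_{t,x}}^{\theta}(1+X),
\]
where $\theta>0$ because $6<3\kappa<\infty$. Divide $\R$ into finitely many intervals with small $L^8$ norm. A continuity argument bounds $X$ on each of them. Hence $F(U)\in L^{6/5}_tW^{1,6/5}_x$, and the Duhamel integral converges in $H^1$. This proves (i).

For optimality, take a near optimizer $f$ from Sec.~\ref{s:sharp} and dilate it, keeping $G$ fixed, until $V(f)=V_\mu$. For small $b\ne0$, the chirped field $U(0)=\rme^{\rmi bx^2}f$ has energy as close to $E_\mu$ as we like. By Eq.~\eqref{local}, $\mathrm dV/\mathrm dt=-4b\kappa V_\mu\ne0$ at $t=0$. This one solution of finite variance thus visits both $V<V_\mu$ and $V>V_\mu$, so (i) and (ii) cannot both hold at its energy. This completes the proof.

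The ground state threshold is $E_m$, the energy of the soliton with the same total mass. In class Y, the gain $E_\mu/E_m=(m/\mu)^{(\kappa+2)/(\kappa-2)}$ exceeds $1$ whenever $\psi$ is not even. It reaches the value $2^{2\kappa/(\kappa-2)}$, known for odd fields~\cite{Inui}, as soon as $m_+\le2^{-2\kappa/(\kappa+2)}m$.

\section{Critical mass for $\kappa=2$}\label{s:crit}

\noindent\textbf{Theorem 2.} \emph{Let $\kappa=2$, and consider class Y or M.
\begin{itemize}
\item[(i)] Every $L^2$ solution with $\mu\le\mu_0<m_Q$ is global and scatters in $L^2$, and $\|U\|_{L^6(\R^2)}\le C(\mu_0,d)$.
\item[(ii)] For every mass matrix with $\mu\ge m_Q$, some $L^2$ solution with that mass matrix blows up.
\end{itemize}}

\noindent By Eqs.~\eqref{Mpm} and~\eqref{mu}, the condition $\mu<m_Q$ in class Y is Eq.~\eqref{criterion}. We prove (ii) first.

\subsection{Blowup for $\mu\ge m_Q$}

If $\mu>m_Q$, then $\Theta=(\mu/m_Q)^2>1$. The near optimizers of Sec.~\ref{s:sharp} then have $E=K-c_2V<0$, and they blow up by Eq.~\eqref{virial}.

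For $\mu=m_Q$ we use the pseudoconformal transformation
\begin{equation}\label{pc}
 U(x,t)=t^{-1/2}\rme^{\rmi x^2/(4t)}\,\tilde U(x/t,-1/t).
\end{equation}
It preserves Eq.~\eqref{sys}, the constraint, $G$ and the $L^6_{t,x}$ norm. It suffices to construct a solution $U$ on some $[T,\infty)$, $T>0$, with the given $G$ and infinite $L^6_{t,x}$ norm, since $\tilde U$ then blows up at time $0$. We seek $U=\Phi+f$ with $\Phi$ explicit and $f(t)\to0$ in $H^1$, so that $G=\lim_{t\to\infty}G(\Phi(t))$. There are two cases, and both constructions respect Eq.~\eqref{constraint}.

\emph{Class Y with $m_++m_-=2m_Q$.} We use two solitons as in~\cite{Merle}, moving fast as in~\cite{LLT}. Let $\Phi=\Phi_1+\cR\Phi_1$, where
\[
 \Phi_1=(2m_Q)^{-1/2}(\sqrt{m_+},\sqrt{m_-})\,Q(x-2vt)\,\rme^{\rmi vx+\rmi(1-v^2)t}
\]
is an exact solution. We must solve
\begin{equation}\label{fix}
 f(t)=-\rmi\int_t^\infty\rme^{\rmi(t-t')\partial_x^2}\bigl[F(\Phi+f)-F(\Phi_1)-F(\cR\Phi_1)\bigr](t')\dd t'.
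\end{equation}
Use the norm $\|f\|=\|f\|_2+v^{-1}\|f'\|_2$ and the ball $\sup_{t\ge1}\rme^{vt}\|f(t)\|\le1$. The bracket is $O(\rme^{-2vt'})$ at $f=0$. It is Lipschitz in $f$ uniformly in $v\ge1$, because $\Phi$ and $v^{-1}\Phi'$ are bounded and $\|f\|_\infty\lesssim v^{1/2}\|f\|$. The time integration gains a factor $1/v$, so Eq.~\eqref{fix} is a contraction for large $v$.

\emph{Either class, with $G$ diagonal and $G_{11}=m_Q$.} We adapt the construction of Bourgain and Wang~\cite{BW}. Choose $A_0\in C_c^\infty(\R\setminus\{0\};\C^{d-1})$ with the remaining block of $G$ as its mass matrix, and odd in class Y. Let $\tilde z=\sum_{k=0}^7t^kA_k(x)$ be the Taylor polynomial of the formal solution of Eq.~\eqref{sys} with initial value $A_0$. Let $z$ be its image under Eq.~\eqref{pc}, and put $\Phi=(\rme^{\rmi t}Q,z)$ and $\Phi_0=(\rme^{\rmi t}Q,0)$. Then $\Phi$ solves Eq.~\eqref{sys} up to an error $O(t^{-9})$ in $H^1$, and $DF(\Phi)-DF(\Phi_0)=O(t^{-2})$ in $W^{1,\infty}$. Both quantities are supported in $|x|\ge ct$.

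The propagator $S(t,t')$ of the linearization at $\Phi_0$ satisfies
\begin{equation}\label{Wein}
 \|S(t,t')f\|_{H^1}\lesssim\|f\|_{H^1}+|t-t'|^3\int\rme^{-c|x|}|f|\dd x.
\end{equation}
For the first component this is Weinstein's theorem~\cite{W85,BW}. The other components evolve under $-\partial_x^2-Q^4$, whose unitary group is bounded on $H^1$. Write the Duhamel formula for $f$ from $t=\infty$ with the propagator $S$, on the ball $\sup_{t\ge T}t^6\|f(t)\|_{H^1}\le1$. For sources supported in $|x|\ge ct$, the last term of Eq.~\eqref{Wein} is exponentially small. The error of $\Phi$ thus contributes $O(t^{-8})$, and the term $[DF(\Phi)-DF(\Phi_0)]f$ contributes $O(t^{-7})$. The terms at least quadratic in $f$ contribute $\int_t^\infty t'^{\,3-12}\dd t'=O(t^{-8})$. The same estimates for differences give a Lipschitz constant $O(1/T)$, so there is a fixed point for large $T$. This proves (ii).

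\subsection{Reduction to a compact solution}

We turn to (i). Fix $\mu_0<m_Q$ and put $1-\delta=(\mu_0/m_Q)^2$. Let $\cA$ be the set of $L^2$ fields that have $\mu\le\mu_0$ as members of class M or, if $d=2$, as members of class Y. Suppose that the $L^6_{t,x}$ norms of solutions in $\cA$ are unbounded. Let $m_c$ be the supremum of those $m$ for which they are bounded among solutions of total mass at most $m$. By the small data theory, $0<m_c\le d\mu_0$. We apply the argument of Tao, Visan and Zhang~\cite{TVZ}, checking that it stays within $\cA$.

Let $U_n$ be any solutions in $\cA$ with $\limsup m(U_n)\le m_c$ whose $L^6$ norms diverge on both sides of $t=0$. The profile decomposition~\cite{CK07,BV,TVZ} holds for vector fields, since each profile can be detected in one component. Along a subsequence it gives
\begin{equation}
 U_n(0)=\sum_{i\le J}T_n^i\phi^i+r_n^J,\qquad(T_n^i)^{-1}U_n(0)\rightharpoonup\phi^i.
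\end{equation}
Each $T_n^i$ is composed of a dilation, a free evolution and a phase space translation, and the sequences for different $i$ are asymptotically orthogonal. The masses decouple, and the free evolution of $r_n^J$ tends to zero in $L^6_{t,x}$ as $n\to\infty$ and then $J\to\infty$.

\emph{Every profile $\phi$ can be taken in $\cA$.} The matrix inequality $G\le\mu_0$ survives scalar unitary operators and weak limits, which settles class M. In class Y, write $T_n=L_n\cT(z_n)$ up to a phase. Here $L_n$ is a dilation times a free evolution, and $\cT(z_n)$ is the translation by $z_n\in\R^2$ in phase space. The fields $f_n=L_n^{-1}U_n(0)$ are in class Y. If $z_n$ is bounded, we absorb its limit into $\phi$. Then $\phi$ is a weak limit of $f_n$, so it is in class Y with $\mu\le\mu_0$. If $|z_n|\to\infty$, the constraint shows that $f_n$ contains the two asymptotically orthogonal profiles $\cT(z_n)\phi$ and $\cT(-z_n)\cR\phi$. Bessel's inequality gives $2m(\phi)\le\limsup m(f_n)\le2\mu_0$. Hence $\phi\in\cA$ as a member of class M.

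The associated nonlinear profiles are in $\cA$, by conservation of $G$ and uniqueness. If all of them had mass below $m_c$, they would have finite $L^6$ norms, and the stability lemma of~\cite{TVZ} would bound the norms of $U_n$. So there is a single profile, of mass $m_c$, and the remainder tends to zero in $L^2$. Its time parameter cannot diverge, for then $U_n$ would be small in $L^6$ on one side of $t=0$. Thus $U_n(0)$ converges modulo dilations, translations and boosts. By stability, the limit launches a solution $U$ in $\cA$ of mass $m_c$ with infinite $L^6$ norm in both directions. The same reasoning, applied to time translates of $U$, shows that its orbit is precompact modulo these symmetries.

Let $N_k$ and $\xi_k$ be the frequency scale and frequency center of $U(t_k)$, where $t_0=0$ and $t_{k+1}=t_k+c_0N_k^{-2}$. Put $J_k=[t_k,t_{k+1}]$. For small $c_0$, compactness and local well-posedness provide a constant $C_0$, a function $x(t)$ and a decreasing function $\omega(A)\to0$ such that
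\begin{gather}
 C_0^{-1}\le N_{k+1}/N_k\le C_0,\qquad|\xi_{k+1}-\xi_k|\le C_0N_k,\qquad
 \|U\|_{L^6_{t,x}\cap L^4_tL^\infty_x(J_k)}\le C_0,\label{steps}\\
 \int_{|x-x(t)|>A/N_k}|U|^2\dd x+\int_{|\xi-\xi_k|>AN_k}|\hat U|^2\dd\xi\le\omega(A),\qquad t\in J_k.\label{tails}
\end{gather}
In class Y, $|\hat U|^2$ is even. This forces $|\xi_k|\lesssim N_k$, and we take $\xi_k=0$. The boosts used below are then trivial and preserve the constraint. It remains to show that no such $U$ exists. From now on, constants may depend on $U$.

\subsection{High-frequency estimate}

Let $P_{\le\Lambda}$ be the Fourier multiplier $\varphi(\xi/\Lambda)$, where $\varphi$ is smooth and even, $0\le\varphi\le1$, $\varphi=1$ on $[-1,1]$ and $\varphi=0$ outside $[-2,2]$. Let $P_{>\Lambda}=1-P_{\le\Lambda}$. On a compact time interval define
\begin{equation}
 [h]^2=\sup_{y\in\R}\iint|h(x+y,t)|^2|U(x,t)|^4\dd x\dd t,\qquad Z(\Lambda)=[P_{>\Lambda}U]^2.
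\end{equation}
No constant in this subsection depends on the interval. By an \emph{average} of a function we mean its spatial convolution with a measure of total variation $O(1)$. Translations, $P_{\le\Lambda}$ and $P_{>\Lambda}$ all produce averages. Averaging is bounded for the seminorm $[\,\cdot\,]$, and H\"older's inequality gives
\begin{equation}\label{Holder}
 \iint|h_1||h_2|\prod_{i=1}^4|U^{(i)}|\lesssim[h_1][h_2]\quad\text{for any averages $U^{(i)}$ of $U$}.
\end{equation}

The truncated field $w=P_{\le\Lambda}U$ lies in $\cA$ and satisfies
\begin{equation}
 \rmi\partial_tw+w''+F(w)=\cE,\qquad\cE=F(w)-P_{\le\Lambda}F(U).
\end{equation}
Write $Z_0=Z(\Lambda/200)$. Let $\sigma$ be any of $\bar w\cdot\cE$, $\Lambda^{-1}\bar w'\cdot\cE$, $\Lambda^{-1}\bar w\cdot\cE'$ and $\Lambda^{-2}\bar w''\cdot\cE$. In Appendix~\ref{a:error} we show that, for bounded $b(x,t)$,
\begin{align}
 \Bigl|\iint b\,\sigma\Bigr|&\lesssim\|b\|_\infty Z_0+\min\Bigl\{\bigl[\,|b'|^{1/2}\bigr]^2,\;\Lambda^{-2}\!\int\|b''(t)\|_\infty\|U(t)\|_6^6\dd t\Bigr\},\label{err1}\\
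 \Bigl|\iint\overline{F(w)}\cdot\cE\Bigr|&\lesssim\Lambda^2Z_0.\label{err2}
\end{align}

We claim that \emph{if $Z_0\le1$ and $\|w\|_\infty^2\le\eta\Lambda$ with $\eta$ sufficiently small, then}
\begin{equation}\label{rec}
 Z(5\Lambda)\le C\bigl(\eta+Z_0^{2/3}\bigr)\Bigl(Z_0+\min_t\|P_{>5\Lambda}U(t)\|_2^2\Bigr).
\end{equation}

Consider first any solution of $\rmi\partial_th+h''=f$ with frequencies $|\xi|\ge5\Lambda$. Assume that $\|h\|_S:=\|h\|_{L^\infty_tL^2_x}+\|h\|_{L^6_{t,x}}$ is finite and that
\begin{equation}\label{beta}
 \iint|u||f|\le\beta\,[u]\quad\text{for all }u\in L^6_{t,x}.
\end{equation}
By approximation we may assume that $h$ has bounded frequency support. Let $h_+$ and $f_+$ be the positive frequency parts, so that $\|h_+\|_S\lesssim\|h\|_S$. Put $b=\int_x^\infty|h_+|^2\dd y$ and $\tilde b=\int_{-\infty}^x|w|^2\dd y$. The continuity equations for $h_+$ and $w$ give
\begin{equation}\label{bil}
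 \frac12\frac{\mathrm d}{\mathrm dt}\int b\,|w|^2
 =\im\int\overline{(h_+\otimes\bar w)}\cdot(h_+\otimes\bar w)'
 +\im\int\tilde b\,\bar h_+\cdot f_++\im\int b\,\bar w\cdot\cE.
\end{equation}
The product $h_+\otimes\bar w$ has frequencies $\xi\ge3\Lambda$, so the first term is at least $3\Lambda\int|h_+|^2|w|^2$. The function $\tilde b$ has frequencies $|\xi|\le4\Lambda$, so $\tilde bh_+$ has only positive frequencies. We may therefore replace $f_+$ by $f$ in the second term and use Eq.~\eqref{beta}. For the third term we use Eq.~\eqref{err1} with $|b'|^{1/2}=|h_+|$. Integration in time yields
\begin{equation}
 \Lambda\iint|h_+|^2|w|^2\lesssim\|h\|_S^2+\beta^2+[h_+]^2,
\end{equation}
and the same bound holds for all translates of $h$. Now $|U|^4\lesssim\eta\Lambda|w|^2+|U-w|^4$, and $\|U-w\|_6^6\lesssim Z_0$ by Eq.~\eqref{Holder}. Hence
\[
 [h_+]^2\lesssim\eta\bigl(\|h\|_S^2+\beta^2+[h_+]^2\bigr)+Z_0^{2/3}\|h\|_S^2.
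\]
Since $[h_+]$ is finite, it can be absorbed when $\eta$ is small. The negative frequencies are treated in the same way, and we obtain
\begin{equation}\label{smooth}
 [h]^2\lesssim\bigl(\eta+Z_0^{2/3}\bigr)\bigl(\|h\|_S^2+\beta^2\bigr).
\end{equation}

We use Eq.~\eqref{smooth} twice. Put $l=P_{\le\Lambda/10}U$ and $\Omega=|U|^2+|l|^2$. For free waves, Eq.~\eqref{smooth} and the Strichartz estimate give $\|\Omega\,\rme^{\rmi t\partial_x^2}P_{>5\Lambda}\phi\|_{L^2_{t,x}}\lesssim\|\phi\|_2$. By duality, the Strichartz estimate and the Christ--Kiselev lemma~\cite{ChK}, which applies because $2<6$,
\begin{equation}\label{CK}
 \Bigl\|\int_{t_*}^t\rme^{\rmi(t-t')\partial_x^2}P_{>5\Lambda}(\Omega u)(t')\dd t'\Bigr\|_S\lesssim\|u\|_{L^2_{t,x}}
\end{equation}
for any $t_*$ in the interval.

Now take $h=P_{>5\Lambda}U$. Since $F(l)$ has frequencies $|\xi|\le\Lambda$, its source is $f=-P_{>5\Lambda}[F(U)-F(l)]$. We have $|F(U)-F(l)|\lesssim\Omega^2|U-l|$ and $[U-l]^2\lesssim Z_0$. Thus Eq.~\eqref{beta} holds with $\beta^2\lesssim Z_0$, and $F(U)-F(l)=\Omega u$ with $\|u\|_{L^2_{t,x}}^2\lesssim Z_0$. Equation~\eqref{CK} gives $\|h\|_S^2\lesssim\|h(t_*)\|_2^2+Z_0$. Substitution in Eq.~\eqref{smooth} proves Eq.~\eqref{rec}.

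\subsection{Long time intervals}

A \emph{block} $B$ is a finite union of consecutive intervals $J_k$, and its size is $\Gamma(B)=\sum_{J_k\subset B}N_k$. A \emph{rest frame} of $B$ is a Galilean frame in which one of its $\xi_k$ vanishes. In such a frame $|\xi_k|\le C_0\Gamma$ throughout $B$. We claim that \emph{there is a constant $A$ such that, on any block of $q$ intervals and in any of its rest frames,}
\begin{equation}\label{long}
 Z(\Lambda)\lesssim(\Gamma/\Lambda)^4+\omega(q),\qquad\Lambda\ge A\Gamma.
\end{equation}

By Eq.~\eqref{tails} and Bernstein's inequality, for $\Lambda\ge A\Gamma$ both $\|P_{\le\Lambda/5}U\|_\infty^2/(\Lambda/5)$ and $\|P_{>\Lambda}U(t)\|_2^2$ are at most $\eta_A$ on $B$, where $\eta_A\to0$ as $A\to\infty$. For large $A$, and provided $Z(10^{-3}\Lambda)\le1$, Eq.~\eqref{rec} therefore reads
\begin{equation}\label{rec2}
 Z(\Lambda)\le C\bigl(\eta_A+Z(10^{-3}\Lambda)^{2/3}\bigr)\Bigl(Z(10^{-3}\Lambda)+\min_{t\in B}\|P_{>\Lambda}U(t)\|_2^2\Bigr).
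\end{equation}

We first show, by induction on $q$, that for each small $\epsilon$ and all sufficiently large $A$ we have $Z(\Lambda)\le\epsilon$ for $\Lambda\ge A\Gamma$. On a single interval this holds even for $\Lambda\ge10^{-4}AN_k$, by Eqs.~\eqref{steps} and~\eqref{tails} and the bound $\|h\|_{L^6_{t,x}}\le\|h\|_{L^\infty_tL^2_x}^{1/3}\|h\|_{L^4_tL^\infty_x}^{2/3}$.

A longer block can be cut, from left to right, into at most $2\cdot10^4+1$ blocks, each of which is a single interval or has size at most $10^{-4}\Gamma$. By the single interval case or the induction hypothesis, each piece has $Z(10^{-4}\Lambda)\le\epsilon$ in its own rest frames. These frames differ from that of $B$ by frequency shifts of at most $C_0\Gamma\le10^{-4}\Lambda$, and $[\,\cdot\,]$ is unchanged when $h$ and $U$ are boosted together. In the frame of $B$ it follows that $Z(10^{-3}\Lambda)\le C_1\epsilon$ on $B$, with an absolute constant $C_1$. Equation~\eqref{rec2} gives
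\[
 Z(\Lambda)\le C\bigl(\eta_A+(C_1\epsilon)^{2/3}\bigr)(C_1\epsilon+\eta_A)\le\epsilon
\]
if $\epsilon$ is small and $\eta_A\le\epsilon$. This closes the induction.

Now fix $\epsilon$ and $A\ge C_0+1$ so that $C(\eta_A+\epsilon^{2/3})\le10^{-12}$. Some interval of $B$ has $N_k\le\Gamma/q$, so the minimum in Eq.~\eqref{rec2} is at most $\omega(q)$. Thus $Z(\Lambda)\le10^{-12}[Z(10^{-3}\Lambda)+\omega(q)]$ for $\Lambda\ge10^3A\Gamma$, and iteration gives Eq.~\eqref{long}.

\subsection{Exclusion of the compact solution}

Take $B=J_0\cup\dots\cup J_{q-1}$. Rescale so that $\Gamma=1$, and pass to the rest frame of an interval with the smallest $N_k$. Let $N_*=\max_{k<q}N_k$ and $w=P_{\le\Lambda}U$, with $\Lambda$ large. Below, $o(1)$ refers to $q\to\infty$ with all other parameters fixed. Equation~\eqref{long} gives
\begin{equation}\label{Z0}
 Z_0\lesssim\Lambda^{-4}+o(1).
\end{equation}
Equation~\eqref{tails} has two consequences for $t\in J_k$. First, $w$ has mass at least $m_c/2$ within a distance $A_1/N_k$ of $x(t)$, where $A_1$ is independent of $\Lambda$. Hence
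\begin{equation}\label{conc}
 \sup_{|x-x(t)|\le A_1/N_k}|w|^2\gtrsim N_k.
\end{equation}
Second, splitting the frequencies at $|\xi-\xi_k|=N_k^{1/2}$ gives
\begin{equation}\label{slow}
 \|w'-\rmi\xi_kw\|_2^2\lesssim N_k+\Lambda^2\omega(N_k^{-1/2}).
\end{equation}

\emph{Case 1: $N_*\ge c_*>0$ along a sequence $q\to\infty$.} On the interval with the smallest $N_k$ we have $N_k\le1/q$ and $\xi_k=0$, so $E(w)\le o(1)$ by Eq.~\eqref{slow}. On the interval with $N_k=N_*$, Eqs.~\eqref{GN} and~\eqref{conc} give $E(w)\ge\delta K(w)\gtrsim\|w\|_\infty^4\gtrsim c_*^2$. However,
\[
 \frac{\mathrm dE(w)}{\mathrm dt}=-2\im\int\overline{[w''+F(w)]}\cdot\cE\dd x.
\]
By Eq.~\eqref{err1} with $b=1$, and by Eqs.~\eqref{err2} and~\eqref{Z0}, $E(w)$ changes by at most $C\Lambda^{-2}+o(1)$ between any two times in $B$. This is a contradiction for large $\Lambda$.

\emph{Case 2: $N_*\to0$.} As in~\cite{Dodson15}, we let the window follow a slowly varying scale. For each integer $L\ge1$, Appendix~\ref{a:scale} provides a positive piecewise linear function $\tilde N(t)$, comparable on $J_k$ to $\tilde N_k=\tilde N(t_k)$, such that
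\begin{equation}\label{scale}
 C_0^{-L}N_k\le\tilde N_k\le N_k,\qquad
 \int_B\frac{(\partial_t\tilde N)^2}{\tilde N^3}\dd t\lesssim N_*+\frac1L\sum_{k<q}\tilde N_k.
\end{equation}
The implicit constants do not depend on $L$. With $\rho,j$ the densities of $w$, and $R\ge1$, define
\begin{equation}
 \cI(t)=\tilde N\,\cI_{R/\tilde N}=\iint R\,a\Bigl(\frac{\tilde N(t)\,(x-y)}R\Bigr)\rho(y)j(x)\dd x\dd y.
\end{equation}
Since $a$ is odd, we may replace $j$ by $j-\xi_k\rho$. Equation~\eqref{slow} then gives $\sup_B|\cI|=o(1)$. The derivative of $\cI$ has three parts, in which the windows have radius $R/\tilde N$.

The first part comes from Eq.~\eqref{local}. By Eq.~\eqref{Mor} it is at least $\delta\tilde N\cD-C\tilde N^3/R^2$.

The second comes from the time dependence of $\tilde N$. By antisymmetry it equals
\[
 \partial_t\tilde N\iiint(x-y)\chi_s^2(x)\chi_s^2(y)\,\rho(y)\,[j-p_s\rho](x)\dd x\dd y\dd s.
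\]
Its modulus is at most
\[
 \frac{4R|\partial_t\tilde N|}{\tilde N}\int m_s^{3/2}D_s^{1/2}\dd s\le\frac\delta2\tilde N\cD+CR^2\frac{(\partial_t\tilde N)^2}{\tilde N^3}.
\]

The third comes from $\cE$, which adds $2\im\bar w\cdot\cE$ to $\partial_t\rho$ and $\re(\bar w'\cdot\cE-\bar w\cdot\cE')$ to $\partial_tj$. These are integrated against convolutions of the weight with $j$ and with $\rho$. As $\|j\|_1\lesssim\Lambda$, the resulting terms have the form $\int b\sigma$ with $|b|\lesssim R\Lambda$ and $|b''|\lesssim\Lambda\tilde N^2$. By Eqs.~\eqref{err1}, \eqref{steps} and~\eqref{Z0}, their time integral is at most $CR\Lambda Z_0+C\sum_{k<q}N_k^2\le CR\Lambda^{-3}+o(1)$ in modulus.

For large $R$, the interval in Eq.~\eqref{conc} lies in $I_s$ for a set of $s$ of measure at least $1$. For these $s$, Eq.~\eqref{sup} gives $m_sD_s\gtrsim N_k^2$. Hence $\cD\gtrsim N_k^2$ on $J_k$, uniformly in large $R$. We fix $R$, independently of $L$ and $\Lambda$, so large that the term $C\tilde N^3/R^2$ is absorbed. Integrating over $B$, with $|J_k|=c_0N_k^{-2}$, we find
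\begin{equation}
 \Bigl(c-\frac{CR^2}L\Bigr)\sum_{k<q}\tilde N_k\le CR\Lambda^{-3}+o(1).
\end{equation}
Choose $L$ so that the bracket is at least $c/2$. The left side is then at least $cC_0^{-L}/2$, because $\Gamma=1$. Taking $\Lambda$ large and then $q\to\infty$ gives a contradiction. This completes the proof of Theorem~2.

\section{Conclusions}\label{s:concl}

We have shown that, for $\kappa\ge2$, the thresholds of the NNLSE are governed by the effective mass of Eq.~\eqref{mu}. At $\kappa=2$, the pairs of masses for which blowup is impossible form exactly the trapezoid $M_+<M^*$, $M_++M_-<2M^*$, and all solutions in it scatter. For example, every field of mass $M^*$ that is not even disperses. This includes the displaced soliton of the kind considered in~\cite{CCKDS}, for any nonzero displacement. Likewise, an even field below the soliton mass still disperses after the addition of any odd field of mass up to $M^*$.

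For $\kappa>2$, the dichotomy between scattering and blowup holds up to the energy of the soliton of mass $\mu$ and no further. For the unconstrained $d$-component system both results hold with the largest eigenvalue of the mass matrix, so that at $\kappa=2$ scattering is guaranteed for suitable mass matrices with total mass arbitrarily close to $d$ soliton masses. We have not treated the range $\kappa<2$, nor classified the solutions that lie exactly on the thresholds. For odd fields with $\kappa>2$ the threshold case is treated in~\cite{GI}.

\appendix

\section{Truncation errors}\label{a:error}

Let $l=P_{\le\Lambda/10}U$, $r=U-l$ and $l_0=P_{\le\Lambda/200}U$. The error $\cE$ is a quintic form in $U$. It vanishes when $U$ is replaced by $l$, because $l$ and $F(l)$ have frequencies $|\xi|\le\Lambda$. By telescoping, $\sigma$ is a sum of terms with six arguments, one of which is $r$, while the other five are $U$ or $l$. The multipliers in these terms, including $\Lambda^{-1}\partial_x$ acting on frequencies $O(\Lambda)$, only produce averages.

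Split each of the five other arguments into $l_0$ and a remainder. Each remainder, and also $r$, is an average of $P_{>\Lambda/200}U$. Write $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ collects the terms with five arguments $l_0$. Every term of $\sigma_2$ contains two averages of $P_{>\Lambda/200}U$, so Eq.~\eqref{Holder} gives
\begin{equation}\label{s2}
 \|\sigma_2\|_{L^1_{t,x}}\lesssim Z_0.
\end{equation}
In $\sigma_1$ we can bound none, one or two of the low-frequency factors by $C\Lambda^{1/2}$, using Bernstein's inequality. For any $h$ this gives
\begin{equation}\label{s1}
 \|\sigma_1(t)\|_1\lesssim\|U(t)\|_6^6,\qquad
 \iint|h||\sigma_1|\lesssim\Lambda^{1/2}Z_0^{1/2}[h],\qquad
 \iint|h|^2|\sigma_1|\lesssim\Lambda[h]^2.
\end{equation}
Moreover, $\sigma_1$ has frequencies $|\xi|\ge\Lambda/10-5\Lambda/100=\Lambda/20$. On these frequencies $\partial_x^{-1}$ is convolution with a kernel of $L^1$ norm $O(1/\Lambda)$. Integrating by parts once or twice in $\iint b\sigma_1$, and using the third or the first bound in Eq.~\eqref{s1}, we obtain Eq.~\eqref{err1}.

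For Eq.~\eqref{err2} we must estimate $\iint|w|^4\sigma$ with $\sigma=\bar w\cdot\cE$. The part $\sigma_2$ is covered by Eq.~\eqref{s2} and $|w|^4\lesssim\Lambda^2$. The function $|l_0|^4$ has frequencies $|\xi|\le\Lambda/25$, so it is orthogonal to $\sigma_1$. Against $\sigma_1$ we may thus replace $|w|^4$ by $|w|^4-|l_0|^4=O(\Lambda^{3/2}|w-l_0|)$. Since $[w-l_0]\lesssim Z_0^{1/2}$, the second bound in Eq.~\eqref{s1} completes the estimate.

\section{The slowly varying scale}\label{a:scale}

The following is an explicit form of the smoothing procedure of~\cite{Dodson15}. Put $N_k=N_0$ for $k<0$, and define
\begin{equation}
 \tilde N_k=\max_{S\ni k}\,\min_{i\in S}N_i,
\end{equation}
where $S$ runs over the sets of $L$ consecutive integers. Let $\tilde N(t)$ be linear on $J_k$, with $\tilde N(t_k)=\tilde N_k$. The first bound in Eq.~\eqref{scale} follows from Eq.~\eqref{steps}.

Suppose that $\tilde N_{k+1}<\tilde N_k$. An optimal $S$ for $k$ must then end at $k$. Shifting it by one gives $\tilde N_{k+1}\ge\min\{\tilde N_k,N_{k+1}\}$, so that $N_{k+1}=\tilde N_{k+1}<\tilde N_k\le N_k$. The case $\tilde N_{k+1}>\tilde N_k$ is symmetric. Thus on each $J_k$ the function $\tilde N$ is either constant or lies between $N_k$ and $N_{k+1}$. In both cases it is comparable to $\tilde N_k$, and
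\begin{equation}
 \int_{J_k}\frac{(\partial_t\tilde N)^2}{\tilde N^3}\dd t\lesssim|\tilde N_{k+1}-\tilde N_k|.
\end{equation}
Each level set $\{k:\tilde N_k>\lambda\}$ is a union of runs of at least $L$ consecutive integers. Its indicator function therefore has at most $2+\frac2L\#\{0\le k<q:\tilde N_k>\lambda\}$ jumps in $0\le k\le q$. Integrating over $0<\lambda\le C_0N_*$ gives
\begin{equation}
 \sum_{k<q}|\tilde N_{k+1}-\tilde N_k|\le2C_0N_*+\frac2L\sum_{k<q}\tilde N_k,
\end{equation}
where the sums start at $k=0$. This proves Eq.~\eqref{scale}.

\begin{thebibliography}{99}
\bibitem{Manakov} Manakov S V 1974 \emph{Sov. Phys. JETP} \textbf{38} 248
\bibitem{AM} Ablowitz M J and Musslimani Z H 2013 \emph{Phys. Rev. Lett.} \textbf{110} 064105
\bibitem{Yang} Yang J 2018 \emph{Phys. Rev.} E \textbf{98} 042202
\bibitem{CCKDS} Charalampidis E G, Cooper F, Khare A, Dawson J F and Saxena A 2021 Stability of exact solutions of a nonlocal and nonlinear Schr\"odinger equation with arbitrary nonlinearity, arXiv:2104.14736
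\bibitem{W83} Weinstein M I 1983 \emph{Commun. Math. Phys.} \textbf{87} 567
\bibitem{Dodson15} Dodson B 2015 \emph{Adv. Math.} \textbf{285} 1589
\bibitem{FXC} Fang D, Xie J and Cazenave T 2011 \emph{Sci. China Math.} \textbf{54} 2037
\bibitem{AN} Akahori T and Nawa H 2013 \emph{Kyoto J. Math.} \textbf{53} 629
\bibitem{CGHY} Cheng X, Guo Z, Hwang G and Yoon H 2022 Global well-posedness and scattering of the two dimensional cubic focusing nonlinear Schr\"odinger system, arXiv:2202.10757
\bibitem{MT} Masaki S and Tsukuda R 2023 Scattering below ground states for a class of systems of nonlinear Schr\"odinger equations, arXiv:2303.12351
\bibitem{Inui} Inui T 2017 \emph{Commun. Pure Appl. Anal.} \textbf{16} 557
\bibitem{GI} Gustafson S and Inui T 2022 Threshold odd solutions to the nonlinear Schr\"odinger equation in one dimension, arXiv:2203.04495
\bibitem{HKY} Hong Y, Kwon S and Yoon H 2019 \emph{J. Math. Pures Appl.} \textbf{125} 283
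\bibitem{RS} Read L and Schulz M R 2026 The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues, arXiv:2609.10478
\bibitem{OAI} OpenAI 2026 Sharp one-dimensional Lieb--Thirring constants, preprint of 23 September 2026, github.com/openai/math
\bibitem{Dodson16} Dodson B 2016 \emph{Amer. J. Math.} \textbf{138} 531
\bibitem{DM} Dodson B and Murphy J 2018 \emph{Math. Res. Lett.} \textbf{25} 1805
\bibitem{PV} Planchon F and Vega L 2009 \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{42} 261
\bibitem{Wang} Wang J 2026 A new proof of global well-posedness for the mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian systems, arXiv:2611.41180
\bibitem{Caz} Cazenave T 2003 \emph{Semilinear Schr\"odinger Equations} (Providence, RI: American Mathematical Society)
\bibitem{TVZ} Tao T, Visan M and Zhang X 2008 \emph{Forum Math.} \textbf{20} 881
\bibitem{Glassey} Glassey R T 1977 \emph{J. Math. Phys.} \textbf{18} 1794
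\bibitem{FGL} Frank R L, Gontier D and Lewin M 2020 The nonlinear Schr\"odinger equation for orthonormal functions: II. Application to Lieb--Thirring inequalities, arXiv:2002.04964
\bibitem{CHVZ} Colliander J, Holmer J, Visan M and Zhang X 2008 \emph{Commun. Pure Appl. Anal.} \textbf{7} 467
\bibitem{Merle} Merle F 1990 \emph{Commun. Math. Phys.} \textbf{129} 223
\bibitem{LLT} Le Coz S, Li D and Tsai T-P 2015 \emph{Proc. R. Soc. Edinburgh} A \textbf{145} 1251
\bibitem{BW} Bourgain J and Wang W 1997 \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} \textbf{25} 197
\bibitem{W85} Weinstein M I 1985 \emph{SIAM J. Math. Anal.} \textbf{16} 472
\bibitem{CK07} Carles R and Keraani S 2007 \emph{Trans. Amer. Math. Soc.} \textbf{359} 33
\bibitem{BV} B\'egout P and Vargas A 2007 \emph{Trans. Amer. Math. Soc.} \textbf{359} 5257
\bibitem{ChK} Christ M and Kiselev A 2001 \emph{J. Funct. Anal.} \textbf{179} 409
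\end{thebibliography}

\end{document}
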